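\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\proofname}{\normalfont\textsc{Proof}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\lsize}{ls}
\DeclareMathOperator{\lwidth}{lw}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Plane models from the interior of the Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Castryck and Cools bounded the minimal degree and the minimal bidegree of a curve by
the lattice sizes of the interior hull of its Newton polygon. We give a short proof of their
theorem, valid in every characteristic. It encloses the Newton polygon in a trapezoid and then
repeats a single substitution. No recursive formula for the lattice size and no classification
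of polygons is used.\\

\noindent \emph{MSC2020:} Primary 14H45, Secondary 14M25, 52B20
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Consider an irreducible
$f \in k[x^{\pm 1},y^{\pm 1}]$ with two-dimensional Newton polygon $\Delta(f)$, and write $U_f$
for its zero locus in the torus $\mathbb{T}^2 = (k^*)^2$. A \emph{model} of an irreducible curve
$C$ is a birationally equivalent curve, possibly singular. The least degree of a model in
$\mathbb{P}^2$ is denoted by $s_2(C)$. The least bidegree $(a,b)$, with $a \leq b$, of a model in
$\mathbb{P}^1 \times \mathbb{P}^1$ is denoted by $s_{1,1}(C)$; pairs are always compared
lexicographically.

These invariants have combinatorial counterparts. A \emph{unimodular transformation} is an affine
automorphism of $\mathbb{R}^2$ that maps $\mathbb{Z}^2$ onto itself, and $\simeq$ stands for
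equivalence under such maps. Put
\[ \Sigma = \conv\{(0,0),(1,0),(0,1)\}, \qquad \Upsilon = \conv\{(-1,-1),(1,0),(0,1)\}. \]
For a non-empty lattice polygon $\Gamma$, possibly a segment or a point, the \emph{lattice sizes}
$\lsize_\Sigma(\Gamma)$, $\lsize_\square(\Gamma)$ and the \emph{lattice width} $\lwidth(\Gamma)$
are the least integers $d \geq 0$ such that a unimodular copy of $\Gamma$ fits in $d\Sigma$, in
$[0,d]^2$ and in $\mathbb{R} \times [0,d]$, respectively. For $\Gamma = \emptyset$ the values are
$-2$, $-1$ and $-1$. Set $s_{1,1}(\Gamma) = (\lwidth(\Gamma), \lsize_\square(\Gamma))$. Finally,
the \emph{interior hull} $\Delta^{(1)}$ of a lattice polygon $\Delta$ is the convex hull of its
interior lattice points. Our subject is the following result \cite[Thm.\,1.3]{CC}.

\begin{theorem}[Castryck--Cools] \label{main}
For every $f$ as above,
\[ s_2(U_f) \leq \lsize_\Sigma(\Delta(f)^{(1)}) + 3
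   \quad \text{and} \quad
   s_{1,1}(U_f) \leq s_{1,1}(\Delta(f)^{(1)}) + (2,2). \]
Moreover $s_2(U_f) \leq 3d-1$ when $\Delta(f) \simeq d\Upsilon$ with $d \geq 2$, and
$s_{1,1}(U_f) \leq (3,4)$ when $\Delta(f) \simeq 2\Upsilon$.
\end{theorem}

The original proof first determines exactly how each lattice size changes from $\Delta$ to
$\Delta^{(1)}$, with a list of exceptional polygons \cite[\S3--4]{CC}. That analysis, which is
related to an algorithm of Schicho \cite{schicho}, draws on Koelman's classification of polygons
\cite{koelman}. It is combined with a recursion for the lattice width
\cite{gonalities,lubbesschicho}, after which the exceptions are handled by changes of variables.
Harrison, Soprunova and Tierney \cite{HS,HST} later showed how to compute both lattice sizes by
basis reduction. Their method does not compare $\Delta$ with $\Delta^{(1)}$, and we know of no
other proof of Theorem~\ref{main}.

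The proof below never computes a lattice size of $\Delta = \Delta(f)$, and it does not recover the
recursive formulas. Think of $\Delta^{(1)}$ as placed in a triangle or rectangle, and enlarge this
figure by one unit on every side. Once $\Delta$ is confined to the right horizontal strip, it can
protrude from the enlarged figure only near its top and bottom rows. Convexity then puts $\Delta$
in a trapezoid whose second and penultimate rows are no longer than those of the figure. Moving a
point of the curve to the origin and shearing changes the shape of the trapezoid while keeping
the length of one of these two rows. Repeating this move yields both general bounds.

For instance, a hyperelliptic equation with Newton polygon $\conv\{(0,0),(2g+1,0),(0,2)\}$ has its
exponents in a trapezoid with rows of lengths $2g+1$, $g+1$, $1$. After $g-1$ moves the lengths
are $g+2$, $g+1$, $g$, which gives degree at most $g+2$. One further move gives bidegree at most
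$(2,g+1)$.

Several ingredients come from elsewhere. The move is the classical elementary transformation of a
ruled surface, and versions of it are applied to the exceptional polygons in \cite[\S6]{CC}. The
cone in Lemma~\ref{top} appears in the proofs of \cite[Lem.\,10]{lubbesschicho} and
\cite[Thm.\,4]{gonalities}. Lemma~\ref{box} is \cite[Thm.\,1.2]{CC}, and the proof given here is
the successive minima argument of \cite[\S1]{HS}; see also \cite[Prop.\,2.2]{hamm}. For genus at
most one and for $d\Upsilon$ we use the constructions of \cite[\S6]{CC}. There the birationality of
a projection is deduced from results on multisecants of non-singular curves, whereas we check it
directly. What is new is the reduction of both general bounds to a trapezoid, in Lemma~\ref{side}
and Proposition~\ref{key}. Apart from textbook facts, the only result used without proof is
Baker's bound.

\section{Basic facts on plane models} \label{section_models}

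\emph{Baker's bound} \cite{baker,beelen} says that, in any characteristic, the geometric genus of
$U_f$ is at most the number of lattice points in the interior of $\Delta(f)$.

Let $C$ be a curve of positive genus and let $Z \subset \mathbb{R}^2$. We say that $C$ is
\emph{supported on $Z$} if there are generators $\xi,\eta$ of the function field $k(C)$ over $k$
and a non-zero Laurent polynomial $F$, with all exponents in $Z$, such that $F(\xi,\eta) = 0$. We
do not ask $F$ to be irreducible. Note that $\xi, \eta \notin k$, since $C$ is not rational. If
$U_f$ has positive genus then it is supported on $\Delta(f)$. We will use three standard facts.
\begin{itemize}
\item[(a)] If $C$ is supported on $Z$ then it is supported on every unimodular copy of $Z$. To see
this, make an invertible monomial change of generators and multiply $F$ by a monomial.
\item[(b)] If $C$ is supported on $d\Sigma$ then $s_2(C) \leq d$. If $C$ is supported on
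$[0,b] \times [0,a]$ with $a \leq b$ then $s_{1,1}(C) \leq (a,b)$. In both cases the model is
given by an irreducible factor of $F$ vanishing at $(\xi,\eta)$.
\item[(c)] If a plane model of degree $d$ has two distinct points of multiplicities $m \geq m'$,
then $s_{1,1}(C) \leq (d-m,d-m')$: send these points to $(1:0:0)$ and $(0:1:0)$ and dehomogenize.
In particular $s_2(C) \leq d$ implies $s_{1,1}(C) \leq (d-1,d-1)$.
\end{itemize}

We write $(i,j)$ for the coordinates on $\mathbb{R}^2$ and call $j$ the \emph{height}. An
\emph{integral affine function} has the form $w(j) = c + ej$ with $c,e \in \mathbb{Z}$, and $e$ is
its \emph{slope}. For such a function and an integer $N \geq 2$ let
\[ T_N(w) = \left\{ \, (i,j) \in \mathbb{R}^2 \mid 0 \leq j \leq N, \ 0 \leq i \leq w(j) \, \right\}. \]

\begin{lemma} \label{move}
Let $w$ and $W$ be integral affine functions with $w(1) \leq W(1)$ and $w(N-1) \leq W(N-1)$, and
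assume that $W$ has slope $0$ or $-1$. If $C$ is supported on $T_N(w)$ then it is supported on
$T_N(W)$.
\end{lemma}

\begin{proof}
We first show that $C$ stays supported on $T_N(w)$ under the following moves:
\begin{itemize}
\item[(i)] if $w$ has slope $\leq 0$, replace $w(j)$ by $w(j) + (j-1)$;
\item[(ii)] if $w$ has slope $\geq 0$, replace $w(j)$ by $w(j) + (N-1-j)$.
\end{itemize}
For (i), take $F,\xi,\eta$ as in the definition. The polynomial $F$ is non-constant, so it has a
zero $(x_0,y_0) \in k^2$. Now $F(x+x_0,y+y_0)$ vanishes at the generators $\xi - x_0$,
$\eta - y_0$ and has no constant term. Its exponents still lie in $T_N(w)$, because $w$ is
non-increasing. The unimodular transformation $(i,j) \mapsto (i+j-1,j)$ sends all lattice points
of $T_N(w)$ other than the origin into $T_N(w+j-1)$, so (i) follows from (a).
\begin{center}
\begin{tikzpicture}[scale=0.45]
\fill[lightgray] (1,0)--(7,0)--(1,3)--(0,3)--(0,1)--cycle;
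\draw (0,0)--(7,0)--(1,3)--(0,3)--cycle;
\draw[dashed] (0,1)--(5,1);
\draw[->] (8,1.3)--(14,1.3);
\node at (11,2.2) {\footnotesize $(i,j) \mapsto (i+j-1,j)$};
\begin{scope}[shift={(16,0)}]
\fill[lightgray] (0,0)--(6,0)--(3,3)--(2,3)--(0,1)--cycle;
\draw (0,0)--(6,0)--(3,3)--(0,3)--cycle;
\draw[dashed] (0,1)--(5,1);
\end{scope}
\end{tikzpicture}
\end{center}
Move (ii) is move (i) conjugated by the reflection $j \mapsto N-j$.

Move (i) raises the slope by one and keeps $w(1)$, while move (ii) lowers the slope by one and
keeps $w(N-1)$. If the slope of $w$ is smaller than that of $W$ then it is negative, and we repeat
(i) until the slopes agree. If it is larger then it is non-negative, and we repeat (ii) instead.
We end up with a function that has the same slope as $W$ and is at most $W$ at $j=1$ or at
$j=N-1$. It is therefore at most $W$ everywhere.
\end{proof}

\section{Enclosing the polygon in a trapezoid} \label{section_trapezoid}

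Throughout this section $\Delta$ is a two-dimensional lattice polygon whose interior hull
$\Gamma = \Delta^{(1)}$ is non-empty. One lemma will provide the horizontal sides of the
trapezoid, and a second one the other two sides.

\begin{lemma} \label{top}
Suppose that $\max_\Delta j \geq \max_\Gamma j + 2$. Then $\Gamma$ has a unique point of maximal
height, and $\lsize_\Sigma(\Gamma) \leq \max_\Gamma j - \min_\Gamma j$.
\end{lemma}

\begin{proof}
Translate so that $\max_\Gamma j = 0$, put $n = -\min_\Gamma j$, and let $q = (a,h)$ be a vertex
of $\Delta$ with $h \geq 2$. The line $j = 1$ meets the interior of $\Delta$, but not in a lattice
point. After a horizontal translation, the segment $\sigma$ that $\Delta$ cuts out on this line is
therefore contained in $[0,1] \times \{1\}$. The shears $(i,j) \mapsto (i + t(j-1),j)$, with
$t \in \mathbb{Z}$, fix $\sigma$ and add $t(h-1)$ to $a$. So we may also assume that
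$1 \leq a \leq h-1$.

The linear functions $i$ and $j-i$ are now at least $1$ at $q$ and at most $1$ on $\sigma$. If a
point of $\Delta$ has height less than $1$, then the segment joining it to $q$ crosses $\sigma$.
Hence both functions are at most $1$ at that point, and less than $1$ if the point is interior.
Consequently $j \leq i \leq 0$ on $\Gamma$, that is,
\[ \Gamma \subset \conv\{(0,0),(0,-n),(-n,-n)\} \simeq n\Sigma. \]
Both assertions follow.
\end{proof}

\begin{lemma} \label{side}
Suppose that $0 \leq j \leq N$ on $\Delta$, that $\Gamma$ has points at heights $1$ and $N-1$, and
that $i \geq 1$ on $\Gamma$. Then there is an integral affine function $\lambda$ with
$\lambda(1) \geq 0$ and $\lambda(N-1) \geq 0$ such that $i \geq \lambda(j)$ on $\Delta$.
\end{lemma}

\begin{proof}
Let $j \in \{1,\dots,N-1\}$. By convexity $\Gamma$ has a point at height $j$. This point is
interior to $\Delta$ and its first coordinate is at least $1$. If $\Delta$ contained a point
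$(i,j)$ with $i<0$, then $(0,j)$ would be interior to $\Delta$ as well, and would lie in $\Gamma$.
So $i \geq 0$ on $\Delta$ at each of the heights $1,\dots,N-1$.

If $i \geq 0$ on all of $\Delta$, take $\lambda = 0$. Otherwise $\Delta$ has a vertex with $i<0$,
necessarily at height $0$ or $N$. By the symmetry $j \mapsto N-j$ we may assume that the height is
$0$. The left-most point of $\Delta$ at that height is then $(-r,0)$ for an integer $r \geq 1$.
For every vertex $(i,j)$ with $j \geq 1$, the segment from $(-r,0)$ to $(i,j)$ reaches height $1$
at a point with first coordinate $-r + (i+r)/j$, and this number is non-negative. Thus
$i \geq r(j-1)$. The same inequality holds at height $0$, so $\lambda(j) = r(j-1)$ works.
\end{proof}

\begin{proposition} \label{key}
Let $W$ be an integral affine function of slope $0$ or $-1$. Assume that $1 \leq i \leq W(j)-1$ on
$\Gamma$, and that
\[ \min\nolimits_\Gamma j = 1, \qquad \max\nolimits_\Gamma j = N-1, \qquad
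   N-2 < \lsize_\Sigma(\Gamma). \]
Then every curve of positive genus that is supported on $\Delta$ is supported on $T_N(W)$.
\end{proposition}

\begin{proof}
Lemma~\ref{top}, applied to $\Delta$ and to its reflection under $j \mapsto N-j$, shows that
$0 \leq j \leq N$ on $\Delta$. Next apply Lemma~\ref{side} to $\Delta$ and to its image under
$(i,j) \mapsto (W(j)-i,j)$. This gives integral affine functions $\lambda$ and $\mu$, both
non-negative at $1$ and at $N-1$, such that
\[ \lambda(j) \leq i \leq W(j) - \mu(j) \quad \text{on } \Delta. \]
Hence $(i,j) \mapsto (i-\lambda(j),j)$ maps $\Delta$ into $T_N(W-\lambda-\mu)$. We conclude by (a)
and Lemma~\ref{move}.
\end{proof}

\section{The smallest rectangle} \label{section_rectangle}

For the bidegree we need to know that the two entries of $s_{1,1}(\Gamma)$ can be realized at the
same time.

\begin{lemma} \label{box}
Let $\Gamma$ be a non-empty lattice polygon and let $(a,b) = s_{1,1}(\Gamma)$. Then $a \leq b$,
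and $[0,b] \times [0,a]$ contains a unimodular copy of $\Gamma$.
\end{lemma}

\begin{proof}
The inequality is clear. For a linear form $u$ on $\mathbb{R}^2$ put
$\|u\| = \max_\Gamma u - \min_\Gamma u$, which is a convex function of $u$. By the definitions of
$a$ and $b$ there are linearly independent integral forms $u,v$, with $u$ primitive, such that
$\|u\| = a$ and $\|v\| \leq b$. Among the integral forms in $\conv\{0,u,v\}$ outside the line
$\mathbb{R}u$, let $v'$ be closest to that line. The only lattice points of $\conv\{0,u,v'\}$ are
its vertices, so $v',u$ is a basis of the lattice of integral forms. By convexity $\|v'\| \leq b$.
Use $v',u$ as coordinates and translate.
\end{proof}

\section{Proof of the main theorem} \label{section_proof}

Write $C = U_f$, $\Delta = \Delta(f)$, $\Gamma = \Delta^{(1)}$ and $s = \lsize_\Sigma(\Gamma)$.

All bounds in Theorem~\ref{main} are at least $1$ or $(1,1)$, so they hold if $C$ is rational. If
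$C$ has genus one then $\Gamma \neq \emptyset$ by Baker's bound, so all bounds are at least $3$ or
$(2,2)$. They then follow from the existence of a cubic model and from (c). From now on $C$ has
genus at least two. By Baker's bound $\Gamma$ contains at least two lattice points, so $s \geq 1$.

\medskip
\noindent \emph{The degree.} Place $\Gamma$ inside the triangle $(1,1) + s\Sigma$. If $\Gamma$ is
the whole triangle, then the first assertion of Lemma~\ref{top}, applied with each of the three
edges in turn as the top edge, gives $\Delta \subset (s+3)\Sigma$.

Otherwise $\Gamma$ misses a vertex of the triangle. The unimodular symmetries of the triangle
permute its vertices transitively, so we may assume that the top vertex is missed. Then
$\max_\Gamma j = N-1$ with $N - 2 < s$. Also $\min_\Gamma j = 1$, since otherwise $\Gamma$ would
lie in $(1,2) + (s-1)\Sigma$. Proposition~\ref{key} with $W(j) = s+3-j$ shows that $C$ is
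supported on $T_N(W) \subset (s+3)\Sigma$. In either case (b) gives $s_2(C) \leq s+3$.

\medskip
\noindent \emph{The bidegree.} Let $(a,b) = s_{1,1}(\Gamma)$. If $a \geq s$ then
$s_2(C) \leq a+3$ by the above, and (c) gives $s_{1,1}(C) \leq (a+2,a+2) \leq (a+2,b+2)$.

If $a<s$, use Lemma~\ref{box} to place $\Gamma$ in $[1,b+1] \times [1,a+1]$. It touches both
horizontal sides of this rectangle, because $a = \lwidth(\Gamma)$. Proposition~\ref{key} with
$N = a+2$ and $W = b+2$ shows that $C$ is supported on $[0,b+2] \times [0,a+2]$. Now (b) gives
$s_{1,1}(C) \leq (a+2,b+2)$.

\medskip
\noindent \emph{The polygons $d\Upsilon$.} We may assume that $\Delta = d\Upsilon$. The map
$(x,y) \mapsto (x^{-1}y^{-1} : x : y : 1)$ identifies $\mathbb{T}^2$ with the open subset
$X_3 \neq 0$ of the cubic surface
\[ S : X_0X_1X_2 = X_3^3 \]
in $\mathbb{P}^3$. Let $\overline{C}$ be the closure of the image of $C$. Since $\Upsilon$ is a
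union of three unimodular triangles, each lattice point of $d\Upsilon$ is a sum of $d$ lattice
points of $\Upsilon$. So $f = G(x^{-1}y^{-1},x,y,1)$ for a form $G$ of degree $d$, which does not
vanish identically on $S$. By B\'ezout's theorem $\deg \overline{C} \leq 3d$.

Choose a non-singular point $p$ of $\overline{C}$ with $X_3 \neq 0$; it is non-singular on $S$
too. No line on $S$ contains $p$. Indeed, on such a line $X_3$ would be a non-zero linear form,
and by unique factorization $X_0,X_1,X_2$ would all be proportional to it, which is absurd. Let
$S'$ be the blow-up of $S$ at $p$, with exceptional curve $E$, and let $C'$ be the strict
transform of $\overline{C}$. Projection from $p$ is a morphism $\pi : S' \to \mathbb{P}^2$ of
degree $2$. It maps $E$ isomorphically onto a line, and by what we just saw it contracts no curve.
Put $D = \pi(C')$.

Suppose that $C' \to D$ is not birational, so that $\pi_* C' \geq 2D$. The effective divisor
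$\pi^* D$ contains $C'$ and satisfies $\pi_* \pi^* D = 2D$. As no curve is contracted, this forces
$\pi^* D = C'$. Therefore
\[ \deg D = \pi^* D \cdot E = C' \cdot E = 1. \]
Then $\overline{C}$ lies in a plane section of $S$ and has genus at most one, a contradiction.
Thus $D$ is a plane model of $C$, of degree $\deg \overline{C} - 1 \leq 3d-1$.

Finally let $d=2$, so that $\deg D \leq 5$. If $\deg D \leq 4$ then $s_{1,1}(C) \leq (3,3)$ by
(c). If $\deg D = 5$ then $D$ is singular: a non-singular quintic has genus $6$, whereas Baker's
bound for $2\Upsilon$ is $4$. Applying (c) to a singular point and any other point of $D$ gives
$s_{1,1}(C) \leq (3,4)$. \hfill $\blacksquare$

\end{document}
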